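\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.5em}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\def\A{\mathbf A}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\N{\mathbb N}
\def\P{\mathbf P}
\def\T{\mathbf T}
\def\U{U(\mathfrak{sl}_2)}

\title[The universal Hahn algebra and $2\times 2$ tables]{The universal Hahn algebra, $2\times 2$ tables and the Terwilliger algebras of Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $L_n$ for the irreducible $\U$-module of dimension $n+1$. The universal Hahn algebra $\H$ has two generators $A,B$ and acts on $L_m\otimes L_n$ through a homomorphism $\H\to\U\otimes\U$. Huang showed that the weight spaces of $L_m\otimes L_n$ are irreducible $\H$-modules and decided which of them are isomorphic. We give a short proof that needs no classification of $\H$-modules and no division into cases. The standard basis is labeled by $2\times 2$ tables. Exchanging opposite corners of the tables produces the isomorphisms, and three extreme eigenvalues of $A$ and $B$ distinguish all remaining pairs. We also obtain Huang's formulas for the dimensions of the Terwilliger algebras of Johnson graphs from a rational generating function.
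\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Our conventions are these. Vector spaces, algebras and tensor products are taken over the complex field $\C$. Algebras are associative with $1$, and their homomorphisms preserve $1$. We write $\N=\{0,1,2,\ldots\}$ and $[x,y]=xy-yx$. The space with basis $X$ is $\C^X$, and the direct sum of $n$ copies of $V$ is $n\cdot V$.

\begin{defn}\label{defn:U}
The algebra $\U$ has generators $E,F,H$ and defining relations
$$
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H.
$$
Its {\it Casimir element} is the central element $\Lambda=EF+FE+\frac12H^2$. Its {\it comultiplication} is the homomorphism $\Delta:\U\to\U\otimes\U$ with $\Delta(Z)=Z\otimes 1+1\otimes Z$ for $Z=E,F,H$.
\end{defn}

For $n\in\N$ the irreducible $\U$-module $L_n$ has a basis $v_0^{(n)},\ldots,v_n^{(n)}$ on which
\begin{equation}\label{e:Ln}
Ev_i^{(n)}=i\,v_{i-1}^{(n)},\qquad
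Fv_i^{(n)}=(n-i)\,v_{i+1}^{(n)},\qquad
Hv_i^{(n)}=(n-2i)\,v_i^{(n)}.
\end{equation}
Here and below, a vector whose label is out of range is read as zero. By (\ref{e:Ln}) we have $\Lambda=\frac12n(n+2)$ on $L_n$.

\begin{defn}[Definition 1.4, \cite{Huang}]\label{defn:H}
The {\it universal Hahn algebra} $\H$ has generators $A,B,C$. Its defining relations are $[A,B]=C$ and the centrality of
$$
\alpha=[C,A]+2A^2+B,\qquad \beta=[B,C]+4BA+2C.
$$
\end{defn}

In particular $A$ and $B$ suffice to generate $\H$.

\begin{thm}[Theorem 1.5, \cite{Huang}]\label{thm:hom}
The assignments
$$
A\mapsto\frac{H\otimes 1-1\otimes H}{4},\qquad
B\mapsto\frac{\Delta(\Lambda)}{2},\qquad
C\mapsto E\otimes F-F\otimes E
$$
extend uniquely to an algebra homomorphism $\natural:\H\to\U\otimes\U$. Under this homomorphism
$$
\alpha\mapsto\frac{\Lambda\otimes 1+1\otimes\Lambda}{2}+\frac{\Delta(H)^2}{8},\qquad
\beta\mapsto\frac{(\Lambda\otimes 1-1\otimes\Lambda)\Delta(H)}{2}.
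$$
\end{thm}

Thus $\H$ acts on every $\U\otimes\U$-module, and this action commutes with $\Delta(H)$. Call a triple $(m,n,\ell)\in\N^3$ {\it admissible} if $\ell\leq m+n$, and in that case put
$$
W(m,n,\ell)=\{v\in L_m\otimes L_n\mid \Delta(H)v=(m+n-2\ell)v\}.
$$
This $\H$-module is written $(L_m\otimes L_n)(m+n-2\ell)$ in \cite{Huang}. By (\ref{e:Ln}) we have $L_m\otimes L_n=\bigoplus_{\ell=0}^{m+n}W(m,n,\ell)$. Our purpose is a simpler proof of the main theorem of Huang on these summands.

\begin{thm}[Theorem 1.7, \cite{Huang}]\label{thm:main}
Let $(m,n,\ell)$ and $(m',n',\ell')$ be admissible.
\begin{enumerate}
\item $W(m,n,\ell)$ is an irreducible $\H$-module, and
$$
\dim W(m,n,\ell)=\min\{m,\ell\}+\min\{n,\ell\}-\ell+1.
$$
\item $W(m',n',\ell')\cong W(m,n,\ell)$ as $\H$-modules exactly when $(m',n',\ell')$ is one of
\begin{equation}\label{e:four}
(m,n,\ell),\quad (m+n-\ell,\ell,n),\quad (\ell,m+n-\ell,m),\quad (n,m,m+n-\ell).
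\end{equation}
\end{enumerate}
\end{thm}

The proof in \cite{Huang} rests on a three-parameter family of $\H$-modules, together with its universal property, its irreducibility criterion and its isomorphism criterion. These four results are stated in \cite[\S3]{Huang} without proof. The module $W(m,n,\ell)$ is located in the family in four cases, and the parameters are then compared in ten cases. We replace all of this by one formula for each of $A$ and $B$, written so that the symmetries (\ref{e:four}) are visible. The rest is elementary linear algebra, and even the Clebsch--Gordan rule is not needed.

The paper is arranged in the following way. In \S\ref{s:hom} we verify Theorem \ref{thm:hom}, so that no result of \cite{Huang} is assumed. In \S\ref{s:prelim} we derive the two formulas, and in \S\ref{s:main} we prove Theorem \ref{thm:main}. In \S\ref{s:Johnson} and \S\ref{s:dim} we recover the structure and the dimensions of the Terwilliger algebras of Johnson graphs. The origins of the ideas are recorded at the end of \S\ref{s:dim}.

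\section{Proof for Theorem \ref{thm:hom}}\label{s:hom}

For $Z\in\U$ write $Z_1=Z\otimes 1$ and $Z_2=1\otimes Z$. Put
$$
X=E\otimes F,\qquad Y=F\otimes E,\qquad S=\tfrac12(\Lambda_1+\Lambda_2+H_1H_2).
$$
Multiplying out $\Delta(\Lambda)$ gives
\begin{equation}\label{e:SXY}
\tfrac12\Delta(\Lambda)=S+X+Y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Only existence needs an argument. Within this proof $A,B,C,\alpha,\beta$ denote the five proposed images. The elements $\Lambda_1,\Lambda_2,\Delta(H)$ commute with $A,S,X,Y$, so $\alpha$ and $\beta$ commute with $A,B,C$. From $[A,S]=0$, $[A,X]=X$ and $[A,Y]=-Y$ we get
$$
[A,B]=X-Y=C,\qquad [A,C]=X+Y=B-S.
$$
Hence $[C,A]+2A^2+B=S+2A^2=\alpha$. Using $S=\alpha-2A^2$ we also get
$$
[B,C]=-2[A^2,C]+[X+Y,X-Y]=-2(AB+BA)+4AS-2[X,Y].
$$
Since $2(AB+BA)=4BA+2C$, what is left to check is $4AS-2[X,Y]=\beta$. With $K=\Lambda-\frac12H^2$ we have $2EF=K+H$ and $2FE=K-H$, so that $2[X,Y]=H_1K_2-K_1H_2$. Therefore
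\begin{align*}
4AS&=\tfrac12(H_1-H_2)(\Lambda_1+\Lambda_2)+\tfrac12H_1H_2(H_1-H_2),\\
2[X,Y]&=H_1\Lambda_2-\Lambda_1H_2+\tfrac12H_1H_2(H_1-H_2).
\end{align*}
The difference is $\frac12(\Lambda_1-\Lambda_2)(H_1+H_2)=\beta$.
\end{proof}

\section{Preliminaries on $2\times 2$ tables}\label{s:prelim}

We work in the $\H$-module $M=\bigoplus_{m,n\in\N}L_m\otimes L_n$. It has one basis vector
$$
u(a,b,c,d)=v_b^{(a+b)}\otimes v_d^{(c+d)}
$$
for each table $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with entries in $\N$. The submodule $W(m,n,\ell)$ is spanned by the vectors whose tables have the margins
\begin{equation}\label{e:margins}
a+b=m,\qquad c+d=n,\qquad b+d=\ell.
\end{equation}

\begin{lem}\label{lem:AB}
Let $u=u(a,b,c,d)$ and $N=a+b+c+d$. Then
\begin{align}
Au&=\frac{(a+d)-(b+c)}{4}\,u,\label{e:A}\\
Bu&=\left(\frac{N(N+2)}{4}-ad-bc\right)u\notag\\
&\qquad+ad\;u(a-1,b+1,c+1,d-1)+bc\;u(a+1,b-1,c-1,d+1).\label{e:B}
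\end{align}
\end{lem}
\begin{proof}
By (\ref{e:Ln}) we have $H_1u=(a-b)u$ and $H_2u=(c-d)u$, whence (\ref{e:A}). For (\ref{e:B}) we use (\ref{e:SXY}). By (\ref{e:Ln}) the last two terms of (\ref{e:B}) are $Yu$ and $Xu$. Put $m=a+b$ and $n=c+d$. Since $(a-b)(c-d)=mn-2(ad+bc)$, the element $S$ multiplies $u$ by
\[
\frac{m(m+2)+n(n+2)+2mn}{4}-ad-bc=\frac{N(N+2)}{4}-ad-bc.\qedhere
\]
\end{proof}

\section{Proof for Theorem \ref{thm:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $W=W(m,n,\ell)$ and $W'=W(m',n',\ell')$.

(i): By (\ref{e:margins}) a basis of $W$ is
$$
u_b=u(m-b,\,b,\,n-\ell+b,\,\ell-b),\qquad \ell-\min\{n,\ell\}\leq b\leq\min\{m,\ell\}.
$$
The range is nonempty by admissibility, and its size is the stated dimension. The first vector is the only one with $bc=0$, and the last is the only one with $ad=0$.

By (\ref{e:A}) the eigenvalue of $A$ drops by $1$ from $u_b$ to $u_{b+1}$. These eigenvalues are distinct, so every submodule of $W$ is spanned by some of the $u_b$. By (\ref{e:B}) the coefficients of $u_{b+1}$ and $u_{b-1}$ in $Bu_b$ are $ad$ and $bc$. Hence a submodule that contains a basis vector contains its neighbors in the list, and so equals $W$.

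(ii): Make the invertible linear change of parameters
\begin{equation}\label{e:Npq}
(N,p,q)=(m+n,\;m-\ell,\;n-\ell),
\end{equation}
and define $(N',p',q')$ likewise. The equations (\ref{e:margins}) become
\begin{equation}\label{e:margins2}
a+b+c+d=N,\qquad a-d=p,\qquad c-b=q,
\end{equation}
and the triples (\ref{e:four}) become $(N,p,q)$, $(N,p,-q)$, $(N,-p,q)$, $(N,-p,-q)$. So the claim is
\begin{equation}\label{e:claim}
W'\cong W\quad\Longleftrightarrow\quad (N',|p'|,|q'|)=(N,|p|,|q|).
\end{equation}

($\Leftarrow$) The formulas (\ref{e:A}) and (\ref{e:B}) are symmetric in $a,d$ and symmetric in $b,c$. Hence each of the exchanges $a\leftrightarrow d$ and $b\leftrightarrow c$ defines an $\H$-module automorphism of $M$. In (\ref{e:margins2}) the first changes only the sign of $p$, and the second only the sign of $q$. Applying neither, one or both of them therefore carries $W$ onto $W'$.

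($\Rightarrow$) The matrix of $B$ in the basis $\{u_b\}$ has nonnegative entries, because $ad+bc\leq mn\leq N^2/4$. By (\ref{e:B}) every column sums to $N(N+2)/4$. This number is thus an eigenvalue (the all-ones row is a left eigenvector) and also the operator norm of the matrix for the $1$-norm. So it is the spectral radius of $B$ on $W$, and the isomorphism class of $W$ determines $N$.

Next, $b+c=|q|$ for the first basis vector, since $bc=0$ there. Likewise $a+d=|p|$ for the last. By (\ref{e:A}) the largest and the smallest eigenvalues of $A$ on $W$ are therefore
$$
\frac N4-\frac{|q|}{2}\qquad\text{and}\qquad\frac{|p|}{2}-\frac N4.
$$
So the isomorphism class of $W$ determines $|p|$ and $|q|$ as well.
\end{proof}

\section{The application to the Terwilliger algebras of Johnson graphs}\label{s:Johnson}

Fix a set $\Omega$ of $D$ elements and a subset $x_0\subseteq\Omega$ of $k$ elements. Identify $\C^{2^\Omega}$ with $L_1^{\otimes\Omega}$: a subset $x$ corresponds to the tensor with $v_1^{(1)}$ in the positions of $x$ and $v_0^{(1)}$ elsewhere. Grouping the factors as
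$$
L_1^{\otimes(\Omega\setminus x_0)}\otimes L_1^{\otimes x_0}
$$
makes this space a $\U\otimes\U$-module. Here $\Delta(E)$ sends $x$ to the sum of the sets obtained by deleting one element, $\Delta(F)$ sends $x$ to the sum of the sets obtained by adding one, and $\Delta(H)x=(D-2|x|)x$. The span $V$ of the $k$-element subsets is an eigenspace of $\Delta(H)$, and hence an $\H$-module.

For $0\leq i\leq n/2$ put $m_i(n)=\binom ni-\binom n{i-1}=\frac{n-2i+1}{n-i+1}\binom ni>0$. Also put
\begin{align*}
\P&=\{(i,j)\in\N^2\mid 2i\leq D-k,\ 2j\leq k,\ i+j\leq\min\{k,D-k\}\},\\
W_{ij}&=W(D-k-2i,\;k-2j,\;k-i-j)\qquad\text{for }(i,j)\in\P.
\end{align*}

\begin{thm}[Theorem 5.7, \cite{Huang}]\label{thm:dec}
The $\H$-module $V$ has the irreducible decomposition
$$
V\cong\bigoplus_{(i,j)\in\P}m_i(D-k)\,m_j(k)\cdot W_{ij}.
$$
For distinct $(i,j),(i',j')\in\P$ we have $W_{ij}\cong W_{i'j'}$ exactly when $D=2k$ and $(i',j')=(j,i)$.
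\end{thm}
\begin{proof}
Every finite-dimensional $\U$-module is a direct sum of modules $L_n$ \cite[\S V.4]{Kassel}. The eigenvalue $n-2i$ of $H$ on $L_1^{\otimes n}$ has multiplicity $\binom ni$, so $L_1^{\otimes n}\cong\bigoplus_{0\leq i\leq n/2}m_i(n)\cdot L_{n-2i}$. Apply this to both groups of factors and pass to the eigenspace $\Delta(H)=D-2k$. The summand $L_{D-k-2i}\otimes L_{k-2j}$ contributes $W_{ij}$ if $(i,j)\in\P$ and zero otherwise. Each $W_{ij}$ is irreducible by Theorem \ref{thm:main}(i).

The parameters (\ref{e:Npq}) of $W_{ij}$ are $N=D-2(i+j)$, $q=i-j$ and $p=D-2k-q$. If $D=2k$, then knowing $(N,|p|,|q|)$ is the same as knowing the unordered pair $\{i,j\}$. If $D\neq 2k$, then $p^2-q^2=(D-2k)(D-2k-2q)$ determines $q$, so $(N,|p|,|q|)$ determines $(i,j)$. Now use (\ref{e:claim}).
\end{proof}

From now on let $1\leq k\leq D-1$. The vertices of the {\it Johnson graph} $J(D,k)$ are the $k$-element subsets of $\Omega$, two being joined when they share $k-1$ elements. Let $\A\in{\rm End}(V)$ be its adjacency operator. The dual adjacency operator at $x_0$ is defined by
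$$
\A^*x=(D-1)\left(1-\frac{D\,|x\setminus x_0|}{k(D-k)}\right)x.
$$
These two operators generate the {\it Terwilliger algebra} $\T=\T(x_0)\subseteq{\rm End}(V)$.

\begin{thm}[Theorem 5.9 and \S6, \cite{Huang}]\label{thm:T}
The algebra $\T$ is the image of $\H$ in ${\rm End}(V)$. Moreover $\T\cong\bigoplus{\rm End}(W_{ij})$, where $(i,j)$ runs through $\P$, subject to $i\leq j$ if $D=2k$, and
\begin{equation}\label{e:dimW}
\dim W_{ij}=1+\min\{D-k-2i,\;k-2j,\;k-i-j,\;D-k-i-j\}.
\end{equation}
\end{thm}
\begin{proof}
On $V$ we have $\Delta(EF)=\A+D-k$ and $\Delta(FE)=\A+k$, so $B=\A+\frac D2+\frac14(D-2k)^2$. For a vertex $x$ with $|x\setminus x_0|=r$ we have $H_1x=(D-k-2r)x$ and $H_2x=(2r-k)x$, so $Ax=(\frac D4-r)x$. Thus $\A$ and $\A^*$ are polynomials of degree one in $B$ and $A$ respectively, which proves the first assertion.

By Wedderburn's theorem, a $\C$-algebra with a faithful, finite-dimensional, completely reducible module is the direct sum of the algebras ${\rm End}(W)$, one for each isomorphism class of irreducible summands $W$. So Theorem \ref{thm:dec} gives the second assertion. Finally, the dimension in Theorem \ref{thm:main}(i) equals $1+\min\{m,n,\ell,m+n-\ell\}$, which gives (\ref{e:dimW}).
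\end{proof}

\section{A generating function for the dimensions of the Terwilliger algebras}\label{s:dim}

The irreducible $\T$-modules were listed by Terwilliger \cite[Example 6.1]{Ter}. The two-parameter description of the simple components of $\T$ is due to Liang, Tan and Ito \cite{LTI}, and it is explained through group representations in \cite{TFIL}. Huang \cite[\S6]{Huang} found $\dim\T$ by evaluating double sums in four separate ranges of $k\leq D/2$. We count instead the simple components that exceed a given size, which treats all $k<D/2$ at once.

For $n\in\N$ put
$$
f(n)=\frac12\binom n4+\frac14\binom n3-\frac18\binom n2+\frac1{16}\binom n1.
$$
For every integer $n$ let $s_n$ be the coefficient of $t^n$ in the power series $\dfrac{t^4}{(1-t)^5(1+t)}$. Then $s_n$ is an integer, $s_n=0$ for $n<4$, and
\begin{equation}\label{e:s}
s_{n+1}+s_n=\binom{n+1}4\qquad(n\in\N).
\end{equation}

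\begin{lem}\label{lem:floor}
For $n\in\N$ we have $s_n=\floor{f(n)}$.
\end{lem}
\begin{proof}
Pascal's rule gives $f(n+1)-f(n)=\frac12\binom n3+\frac14\binom n2-\frac18\binom n1+\frac1{16}$. Adding $2f(n)$ gives $f(n+1)+f(n)=\binom{n+1}4+\frac1{16}$. Since $f(0)=s_0=0$, comparison with (\ref{e:s}) shows that $f(n)-s_n$ alternates between $0$ and $\frac1{16}$.
\end{proof}

\begin{thm}[Theorem 6.9, \cite{Huang}]\label{thm:dim}
For $1\leq k\leq D/2$ we have
$$
\dim\T=
\begin{cases}
\binom{k+3}4+\floor{f(k+4)}&\text{if }k<D/3,\\[3pt]
\binom{k+3}4+\floor{f(k+4)}-\floor{f(3k-D+3)}&\text{if }D/3\leq k<D/2,\\[3pt]
\floor{f(k+4)}&\text{if }k=D/2.
\end{cases}
$$
For $D/2<k\leq D-1$ the same holds with $D-k$ in place of $k$.
\end{thm}
\begin{proof}
Taking complements identifies $J(D,k)$ with $J(D,D-k)$ and respects $\A$ and $\A^*$. So we may assume that $g=D-2k\geq0$. For $h\in\N$ let $\nu_h$ be the number of $(i,j)\in\N^2$ such that
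\begin{equation}\label{e:nu}
i+j\leq h,\qquad 2j\leq h,\qquad 2i\leq h+g,
\end{equation}
with the extra requirement $i\leq j$ if $g=0$. For $0\leq e\leq k$, formula (\ref{e:dimW}) shows that exactly $\nu_{k-e}$ of the summands in Theorem \ref{thm:T} have $\dim W_{ij}>e$. None has $\dim W_{ij}>k+1$. Since $r^2=\sum_{e=0}^{r-1}(2e+1)$, we obtain
\begin{equation}\label{e:dimT}
\dim\T=\sum_{e=0}^k(2e+1)\nu_{k-e}=[t^k]\,\frac{1+t}{(1-t)^2}\sum_{h\geq0}\nu_ht^h,
\end{equation}
where $[t^k]$ extracts the coefficient of $t^k$. Put $G=(1-t)^{-1}(1-t^2)^{-2}$, and note that
$$
\frac{1+t}{(1-t)^2}\,G=\frac1{(1-t)^5(1+t)}=\sum_{n\geq0}s_{n+4}t^n.
$$

Let $g=0$. The conditions on $(i,j,h)$ say only that $i$, $j-i$ and $h-2j$ lie in $\N$. As $h=2i+2(j-i)+(h-2j)$, we get $\sum\nu_ht^h=G$. Hence $\dim\T=s_{k+4}$.

Let $g>0$. Write $h=i+j+z$. Then $\nu_h$ counts the triples $(i,j,z)\in\N^3$ of sum $h$, except for two disjoint families: those with $j>i+z$ and those with $i>j+z+g$. In the first family $j=i+z+1+w$ with $w\in\N$, so $h=2i+2z+w+1$ and the generating function is $tG$. In the same way the second family has generating function $t^{g+1}G$. All triples together contribute $(1-t)^{-3}=(1+t)^2G$. Therefore
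$$
\sum_{h\geq0}\nu_ht^h=(1+t+t^2-t^{g+1})\,G.
$$
By (\ref{e:dimT}) and (\ref{e:s}),
$$
\dim\T=s_{k+4}+s_{k+3}+s_{k+2}-s_{k-g+3}=\binom{k+3}4+s_{k+4}-s_{3k-D+3}.
$$
The last term vanishes when $k<D/3$. Lemma \ref{lem:floor} now gives all three formulas.
\end{proof}

We close with the sources of the ideas used above. The realization of the Hahn relations in a tensor square goes back to Granovskii and Zhedanov \cite{GZ,Zhedanov}; see \cite[\S4]{FGVVZ}. The calculation in \S\ref{s:hom} is a rearrangement of Huang's, along the lines of the known passage between the Higgs and Hahn algebras \cite[\S1]{FGVVZ}. The construction in \S\ref{s:Johnson} is that of Bernard, Cramp\'e and Vinet \cite{BCV} and of Huang \cite{Huang}, both building on Go \cite{Go}. The summands $W_{ij}$ and their irreducibility over $\T$ already appear in \cite{BCV}.

The entries $a,b,c,d$ are the occupation numbers in the boson model of Schwinger and Bargmann \cite{Schwinger,Bargmann}. In that model (\ref{e:B}) is a form of the $2\times2$ Capelli identity. Its coefficients $ad$ and $bc$ are, up to a common factor, transition probabilities of the Bernoulli--Laplace urn \cite{DS}. The exchanges of opposite corners are instances of Regge's symmetries of the Clebsch--Gordan coefficients \cite{Regge}; for explanations of these symmetries see \cite{Bargmann,Bincer} and \cite[\S3.6]{Scarabotti}. Deducing irreducibility from a diagonal and a tridiagonal operator is a standard device, and a criterion of this kind for the Hahn algebra is given in \cite[\S4.3]{BCLMNV}. The contribution of the present paper is the direct proof of Theorem \ref{thm:main} from these ingredients, in particular the use of extreme eigenvalues to show that the two exchanges account for every isomorphic pair, together with the count (\ref{e:nu}).

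\begin{thebibliography}{99}

\bibitem{Bargmann}
V. Bargmann, \emph{On the representations of the rotation group}, Rev. Modern Phys. \textbf{34} (1962), 829--845.

\bibitem{BCLMNV}
S. Z. Beaulac, N. Cramp\'e, Q. Labriet, L. Morey, R. I. Nepomechie and L. Vinet, \emph{Para families of orthogonal polynomials}, arXiv:2609.38211.

\bibitem{BCV}
P.-A. Bernard, N. Cramp\'e and L. Vinet, \emph{Entanglement of free fermions on Johnson graphs}, arXiv:2104.11581.

\bibitem{Bincer}
A. M. Bincer, \emph{Interpretation of the symmetry of the Clebsch--Gordan coefficients discovered by Regge}, J. Math. Phys. \textbf{11} (1970), 1835--1844.

\bibitem{DS}
P. Diaconis and M. Shahshahani, \emph{Time to reach stationarity in the Bernoulli--Laplace diffusion model}, SIAM J. Math. Anal. \textbf{18} (1987), 208--218.

\bibitem{FGVVZ}
L. Frappat, J. Gaboriaud, L. Vinet, S. Vinet and A. Zhedanov, \emph{The Higgs and Hahn algebras from a Howe duality perspective}, arXiv:1811.09359.

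\bibitem{Go}
J. T. Go, \emph{The Terwilliger algebra of the hypercube}, European J. Combin. \textbf{23} (2002), 399--429.

\bibitem{GZ}
Ya. I. Granovskii and A. S. Zhedanov, \emph{Nature of the symmetry group of the $6j$-symbol}, Zh. Eksp. Teor. Fiz. \textbf{94} (1988), 49--54.

\bibitem{Huang}
H.-W. Huang, \emph{The Clebsch--Gordan coefficients of $U(\mathfrak{sl}_2)$ and the Terwilliger algebras of Johnson graphs}, J. Combin. Theory Ser. A \textbf{203} (2024), 105833; arXiv:2212.05385.

\bibitem{Kassel}
C. Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics, vol. 155, Springer, New York, 1995.

\bibitem{LTI}
X. Liang, Y.-Y. Tan and T. Ito, \emph{An observation on Leonard system parameters for the Terwilliger algebra of the Johnson scheme $J(N,D)$}, Graphs Combin. \textbf{33} (2017), 149--156.

\bibitem{Regge}
T. Regge, \emph{Symmetry properties of Clebsch--Gordon's coefficients}, Nuovo Cimento \textbf{10} (1958), 544--545.

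\bibitem{Scarabotti}
F. Scarabotti, \emph{Multidimensional Hahn polynomials, intertwining functions on the symmetric group and Clebsch--Gordan coefficients}, arXiv:0805.0670.

\bibitem{Schwinger}
J. Schwinger, \emph{On angular momentum}, U.S. Atomic Energy Commission Report NYO-3071, 1952.

\bibitem{TFIL}
Y.-Y. Tan, Y.-Z. Fan, T. Ito and X. Liang, \emph{The Terwilliger algebra of the Johnson scheme $J(N,D)$ revisited from the viewpoint of group representations}, European J. Combin. \textbf{80} (2019), 157--171.

\bibitem{Ter}
P. Terwilliger, \emph{The subconstituent algebra of an association scheme (part III)}, J. Algebraic Combin. \textbf{2} (1993), 177--210.

\bibitem{Zhedanov}
A. S. Zhedanov, \emph{Hidden symmetry algebra and overlap coefficients for two ring-shaped potentials}, J. Phys. A \textbf{26} (1993), 4633--4641.

\end{thebibliography}

\end{document}
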